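\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\R}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\title{The Complexity of Simultaneous Geometric Embedding\\ of Trees and Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{simultaneous geometric embedding} problem $k$-SGE, we must place $n$ vertices in the plane so that each of $k$ given graphs on these vertices has a plane straight-line drawing. Cardinal and Kusters showed that the problem is $\ER$-complete when $k$ grows polynomially with $n$, and that for $k=\Theta(n)$ a grid of size $2^{2^{\Omega(n)}}$ may be needed. Hardness was later established for $31$ graphs and for $9360$ paths.

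We prove that the problem is $\ER$-complete for two trees of maximum degree three, and also for three paths. Two paths can always be embedded, so this determines the complexity for $k$ trees of maximum degree $\Delta$, for all $k$ and $\Delta$. In every hard case we also obtain positive instances that need a grid of size $2^{2^{\Omega(n)}}$, which matches the general upper bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G_1,\dots,G_k$ be graphs with a common set $V$ of $n$ vertices. A \emph{simultaneous geometric embedding}, or SGE, of these graphs is an injective map $V\to\R^2$ under which the straight-line drawing of each $G_i$ is plane. Edges that lie in no common graph are free to cross. We write $k$-SGE for the problem of deciding whether an SGE exists.

The problem goes back to Brass et al.~\cite{brass}, who embedded any two paths on an $n\times n$ grid and found three paths without an SGE. Two caterpillars always have an SGE~\cite{brass}, and so do a tree and a matching~\cite{cabello}. Geyer, Kaufmann, and Vr\v{t}o~\cite{geyer} constructed two trees that do not, and Angelini et al.~\cite{angelini} showed that one of the trees can be a path. Estrella-Balderrama et al.~\cite{estrella} proved $2$-SGE to be NP-hard for general planar graphs. More background can be found in the survey~\cite{survey}.

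The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a Boolean combination of polynomial equations and inequalities with integer coefficients has a real solution~\cite{schaefer10,compendium}. It contains NP and is contained in PSPACE~\cite{canny}. The problem $k$-SGE is a member of $\ER$~\cite{estrella}.

Cardinal and Kusters~\cite{ck} showed that $k$-SGE is $\ER$-complete for $k=\Omega(n^\epsilon)$, both from a theorem of Kyn\v{c}l~\cite{kyncl} and by a direct reduction. Their reduction also gives $\Theta(n)$ graphs that need a grid of size $2^{2^{\Omega(n)}}$. They asked what happens for small $k$, and for $k=2$ in particular. Schaefer~\cite{schaefer21} proved $\ER$-completeness for $240$ graphs and for $9360$ paths. K\"unzel and Rollin~\cite{kr} proved it for edge-disjoint graphs, and F\"orster et al.~\cite{foerster} for $31$ edge-disjoint graphs. To our knowledge, $31$ graphs and $9360$ paths are the smallest published values; see also~\cite{kobourov}.

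We show that $2$-SGE is $\ER$-complete for \emph{two trees of maximum degree three}, and that $3$-SGE is $\ER$-complete for \emph{three paths}. All our trees and paths span the whole vertex set. Thus, for $k,\Delta\ge2$, the problem for $k$ trees of maximum degree at most $\Delta$ is $\ER$-complete unless $k=\Delta=2$, in which case the answer is always yes (Theorem~\ref{thm:main}). The tight grid bound $2^{2^{\Omega(n)}}$ holds in the same range (Theorem~\ref{thm:grid}).

The reductions in~\cite{ck,foerster} rely on highly connected graphs whose embedding is forced, and a tree forces no embedding. For two trees we instead use Ramsey's theorem to force chosen pairs of edges to cross. Further forced crossings then control the order of the crossings along an edge. The basic gadget is a subdivided complete bipartite graph in which each edge has one half in each tree. It is a relative of the example in~\cite{geyer}, and Ramsey arguments on related drawings appear in~\cite{eppstein,angelini}. For three paths we adapt the tunnels and crossing boxes of~\cite{foerster}, which play the role of the order forcing lemma of Kratochv\'{\i}l and Matou\v{s}ek~\cite{km}.

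Section~\ref{sec:diagrams} introduces the arrangements from which we reduce. The reductions are in Section~\ref{sec:red}, and the bound on the grid size is in Section~\ref{sec:grid}.

\section{Pseudolines and diagrams}
\label{sec:diagrams}

A \emph{diagram} $D$ is a finite family of at least two directed simple arcs in the plane, called its \emph{curves}, whose union is connected. Two curves meet at most once, in a proper crossing, and no three pass through a point. For crossing curves $s,t$, the \emph{sign} $\sigma(s,t)$ is $+1$ if $s$ passes from the right of $t$ to its left, and $-1$ otherwise. Hence $\sigma(t,s)=-\sigma(s,t)$. A diagram is encoded by its signs and the order of the crossings along each curve. These data determine the rotation system of its \emph{planarization}, the plane graph whose nodes are the crossings and endpoints. We write $|D|$ for the number of crossings. A diagram is \emph{bipartite} if its curves are colored red and blue so that crossing curves have different colors.

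A \emph{weak realization} of $D$ assigns a directed segment to each curve so that every crossing of $D$ appears as a proper crossing with the same sign, and these crossings occur at distinct points and in the prescribed order along each segment. Additional intersections are allowed. If there are none, the realization is \emph{strong}.

A simple arrangement of pseudolines in the Euclidean plane, clipped to a disk containing all its crossings, is a diagram in which every two curves cross. For such a diagram, weak and strong realizations are the same thing, and one exists exactly when the arrangement is stretchable. Mn\"ev's theorem therefore takes the following form.

\begin{lemma}[\cite{mnev,shor}, see also~\cite{matousek}]
\label{lem:mnev}
It is $\ER$-hard to decide whether a diagram in which every two curves cross has a realization.
\end{lemma}

We will use two elementary facts about segments.

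\begin{observation}
\label{obs:segments}
Let $a,a',b,b'$ be directed segments such that each of $a,a'$ crosses each of $b,b'$.
\begin{enumerate}
\item[(a)] If $b$ and $b'$ are disjoint, $\sigma(a,b)=\sigma(a',b)$, and $\sigma(a,b')=\sigma(a',b')$, then $a$ and $a'$ meet $b,b'$ in the same order.
\item[(b)] If all four signs are equal, $a$ and $a'$ meet $b,b'$ in the same order, and $b$ and $b'$ meet $a,a'$ in the same order, then the four segments bound a convex quadrilateral.
\end{enumerate}
\end{observation}

\begin{proof}
One of two disjoint segments, say $b'$, lies in a closed half-plane bounded by the line of the other. A segment crossing both meets $b'$ after $b$ exactly when it crosses $b$ into this half-plane. This gives (a). In (b), each of the four lines has the two crossings not on it strictly on the same side.
\end{proof}

Small perturbations preserve an SGE of spanning trees. When we analyze a drawing, we therefore assume that it is in \emph{general position}, with no three vertices on a line.

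\section{$\ER$-completeness for two trees and for three paths}
\label{sec:red}

We first make the diagram bipartite and bound the number of crossings per curve. We then encode bipartite diagrams by two trees and by three paths. Each step turns a strong realization into a solution, and a solution into a weak realization.

\subsection{Reduction to bipartite diagrams}

We replace each curve by two chains of segments that bend away from each other, so that a line fits between them. A similar use of convexity appears in Schaefer's reduction for intersection graphs of convex sets~\cite{schaefer10}.

Fix a linear order on the curves of a diagram $D$. Let $s$ cross $t_1,\dots,t_e$ in this order, and picture $s$ as an interval of the $x$-axis, directed to the right. Put $L=2e$. Choose $x_0<\dots<x_L$ inside $s$ so that the crossing with $t_i$ lies in $(x_{r-1},x_r)$, where $r=2i-1$ if $s$ precedes $t_i$ in the linear order and $r=2i$ otherwise. Take a positive continuous function on $[x_0,x_L]$ that agrees on each $[x_{r-1},x_r]$ with a linear function $\phi_r$, with strictly increasing slopes.

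For small $\delta,\epsilon>0$, \emph{stage} $r$ consists of four curves. The curves $A_r$ and $B_r$ are the graphs of $\epsilon\phi_r$ and $-\epsilon\phi_r$ over $[x_{r-1}-2\delta,x_r+2\delta]$, directed to the right. They are red for odd $r$ and blue for even $r$. The curves $U_r$ and $V_r$ have the other color. They are vertical, at $x_{r-1}-\delta$ and $x_r+\delta$, and run from just below $B_r$ to just above $A_r$. By convexity they meet nothing else. The curve $A_r$ crosses $U_r,A_{r-1},A_{r+1},V_r$ in this order, as far as these exist, and similarly for $B_r$.

Carrying this out in a thin neighborhood of every curve gives a diagram $D'$. Each crossing of $D$ becomes four crossings between a red pair $A_r,B_r$ and a blue pair. Thus $D'$ is bipartite, each of its curves has at most six crossings, and $|D'|=O(|D|)$.

\begin{lemma}
\label{lem:bipartite}
If $D$ has a strong realization, then so does $D'$. If $D'$ has a weak realization, then so does $D$.
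\end{lemma}

\begin{proof}
For the first statement, apply the construction to the segments of the realization.

Now take a weak realization of $D'$ and a curve $s$ of $D$. For $0<r<L$, let the \emph{gate} $g_r$ be the segment directed from $B_r\cap B_{r+1}$ to $A_r\cap A_{r+1}$. Let $g_0$ and $g_L$ be the parts of $U_1$ and $V_L$ between their two prescribed crossings. By Observation~\ref{obs:segments}(b), stage $r$ bounds a convex quadrilateral. The gates $g_{r-1}$ and $g_r$ cut a convex quadrilateral $R_r$ out of it. Both $A_r$ and $B_r$ cross the lines of these two gates from left to right, which we call \emph{forward}.

Let $\alpha_r$ and $\beta_r$ be the directions of $A_r$ and $B_r$. The forward directions at a gate form an open half-circle, which we order counterclockwise. At $g_r$, the prescribed signs give
\begin{equation}
\label{eq:angles}
\alpha_r<\alpha_{r+1}\qquad\text{and}\qquad\beta_{r+1}<\beta_r .
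\end{equation}
Call stage $r$ \emph{opening} if $\beta_r\le\alpha_r$. This depends only on the sign of a determinant, so it has the same meaning at both gates of the stage. Let $r+1$ be the first opening stage, with $r=L$ if there is none. If $0<r<L$, then by~\eqref{eq:angles} the direction $\theta=\max(\alpha_r,\beta_{r+1})$ lies in both $[\alpha_r,\beta_r]$ and $[\beta_{r+1},\alpha_{r+1}]$. Take $\theta=\beta_1$ if $r=0$, and $\theta=\alpha_L$ if $r=L$. Let $\ell_s$ be the line with direction $\theta$ through the midpoint of $g_r$.

Suppose $r<L$. Since $\beta_{r+1}\le\theta\le\alpha_{r+1}$, a point moving forward on $\ell_s$ from $g_r$ approaches neither the line of $A_{r+1}$ nor that of $B_{r+1}$. It therefore leaves $R_{r+1}$ through the interior of $g_{r+1}$. If there is a further stage, then $\beta_{r+2}<\theta<\alpha_{r+2}$ by~\eqref{eq:angles}, and the argument repeats. The same induction works backward from $\alpha_r\le\theta\le\beta_r$. Hence $\ell_s$ traverses $R_1,\dots,R_L$ in order, from gate to gate.

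If $s$ and $t$ cross in $D$, the two corresponding pairs of segments bound a convex quadrilateral, contained in the relevant $R_r$ of both curves. The line $\ell_s$ traverses it between two opposite sides, in the same sense as the pair of $s$, and $\ell_t$ does so between the other two sides. So the lines cross inside it with sign $\sigma(s,t)$. Different crossings of $s$ belong to different stages, and so they occur in the right order. Long segments of the lines $\ell_s$ form a weak realization of $D$.
\end{proof}

\subsection{Reduction to two trees}

We call the two trees red and blue. An edge is \emph{shared} if it lies in both, and otherwise it takes the color of its tree. Two edges may cross only if one is red and the other is blue. In particular, nothing crosses a shared edge.

\subsubsection{Systems with demands}

A \emph{system} consists of a red and a blue tree of maximum degree at most three on the same vertices, a set of \emph{arms}, and a set of \emph{demands}. An arm is an extra red or blue edge, directed from its \emph{base} to a new vertex of its own. The base is a leaf of both trees whose edge is shared, and different arms have different bases. A demand is a pair formed by a red and a blue arm, which are then called \emph{partners}.

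In a \emph{drawing} of a system, shared edges are polygonal arcs and all other edges, including the arms, are segments. Edges meet only in common endpoints and in proper crossings between a red and a blue edge. Moreover, every two partners must cross. The drawing is \emph{straight} if the shared edges are segments too.

Suppose that every arm $s$ has a partner, and let integers $N_s\ge2$ be given. The \emph{expansion} of the system is the following pair of trees. Replace each arm $s$ by an ordered binary tree of shared edges, rooted at its base. This tree consists of a connected \emph{trunk} and $N_s$ disjoint subtrees hanging from it, the \emph{branches} $(s,1),\dots,(s,N_s)$, in this order. The branch $(s,i)$ has one leaf for every branch $(t,j)$ of every partner $t$. For each such pair of branches, add one vertex $x(s,i;t,j)=x(t,j;s,i)$. Join it to the corresponding leaf of $(s,i)$ by an edge with the color of $s$, the \emph{link from $(s,i)$ towards $(t,j)$}. Join it likewise to the leaf of $(t,j)$ by a link with the color of $t$. In each color we have only attached pendant trees. So the expansion consists of two spanning trees of maximum degree at most three.

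A straight drawing of the system gives an SGE of the expansion. Close to the base of $s$, put the leaves on a very short segment transversal to $s$, with the branch numbers increasing from the right of $s$ to its left. Draw the binary tree in the triangle spanned by this segment and the base. Draw each link parallel to $s$, on a line of its own. Two links that share a vertex then meet near the crossing of the two partners, and we place the vertex there. The links of $s$ stay in a thin \emph{band} around $s$, so they cross only edges of the other color.

The next lemma is a converse.

\begin{lemma}
\label{lem:demands}
For every $d$ there is an $N$ with the following property. Let $S$ be a system in which every arm has between $1$ and $d$ partners, and expand it with all $N_s=N$. Then every SGE of the expansion in general position contains a drawing of $S$ in which every arm is represented by a link.
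\end{lemma}

\begin{proof}
Let $s,t$ be partners, and let $i_1<i_2$ and $j_1<j_2$. The \emph{pattern} of these two pairs is the set of all $(\mu,\nu)\in\{1,2\}^2$ such that the link from $(s,i_\mu)$ towards $(t,j_{3-\nu})$ crosses the link from $(t,j_\nu)$ towards $(s,i_{3-\mu})$. There are $16$ possible patterns. The product Ramsey theorem~\cite{grs} says that for every $M$, any two sufficiently large index sets have subsets of size $M$ on which the pattern is constant. By K\H{o}nig's theorem, the demands split into $d$ matchings. We apply the Ramsey theorem in $d$ rounds, one for each matching. For $N$ large in terms of $d$, this leaves a set $I_s$ of $d^2(d^2+1)^2+3$ indices for every arm $s$, such that the pattern is constant for every demand.

This constant pattern is not empty. Indeed, three branches of $s$, three branches of $t$, and the links between them contain a subdivision of $K_{3,3}$. By the Hanani--Tutte theorem~\cite{tutte}, every drawing of $K_{3,3}$ has two crossing edges without a common endpoint. Here such a crossing must be between a red and a blue link.

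Fix an element $(\mu,\nu)$ of the pattern. Let $i^*=\max I_s$ if $\mu=1$ and $i^*=\min I_s$ if $\mu=2$, and define $j^*\in I_t$ from $\nu$ in the same way. From now on, consider only branches $(s,i)$ with $i\in I_s\setminus\{\min I_s,\max I_s\}$, and likewise for the other arms. The \emph{candidate of $(s,i)$ for $t$} is its link towards $(t,j^*)$, and the candidate of $(t,j)$ for $s$ is its link towards $(s,i^*)$. These two candidates cross for all $i$ and $j$.

\smallskip\noindent\emph{Claim.} Let $\mathcal L$ be a set of $w$ candidates of the color opposite to $s$. Among any $w^2+1$ branches of $s$, there is one in which a single candidate crosses every member of $\mathcal L$ that is crossed by some candidate of that branch.
\smallskip

For each candidate of a branch, list the members of $\mathcal L$ that it crosses, starting from the leaf. If all lists of the branch are prefixes of one of them, we are done. Otherwise two lists first differ at entries $g\ne g'$. Then one candidate reaches $g$ without meeting $g'$, and another reaches $g'$ without meeting $g$. Suppose that three branches give the same pair $\{g,g'\}$. Each of them is then joined to the trunk, to $g$, and to $g'$ without any crossings. As $g$ and $g'$ are disjoint, we get a plane graph with a $K_{3,3}$ minor, which is impossible. Hence at most $2\binom w2$ branches fail, and the claim follows.

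Keep $d^2+1$ branches of every blue arm. For a red arm $s$, apply the claim to the set of candidates for $s$ of the kept branches of its partners. This set has at most $d(d^2+1)$ members, and we obtain a candidate $e_s$ that crosses all of them. For a blue arm $t$, now apply the claim to its kept branches and the set of all $e_s$ with $s$ a partner of $t$. We obtain a candidate $e_t$ that crosses all these $e_s$. Finally, represent every arm $s$ by $e_s$, and prolong the shared edge at its base along the binary tree to the leaf where $e_s$ starts.
\end{proof}

\subsubsection{Reduction}

Let $D$ be a bipartite diagram with at most six crossings per curve. We begin with a system that records only which curves cross.

\begin{lemma}
\label{lem:start}
We can compute in polynomial time a system $S_0$ of size $O(|D|)$ whose arms are the curves of $D$ and whose demands are its crossings, such that every strong realization of $D$ extends to a straight drawing of $S_0$.
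\end{lemma}

\begin{proof}
Place four vertices close to each crossing, one in each angle, and one vertex just beyond each end of each curve. Surround each curve $s$ by a thin cycle $C_s$ through the vertices placed along it. Make the initial point of $s$ a vertex, and attach it by a pendant edge to the vertex just beyond it. This plane graph depends only on $D$, and in a strong realization it can be drawn with straight edges.

Consider the edges that cross no red curve. They form a graph of maximum degree at most three, because each vertex at a crossing loses one of its four edges. This graph contains $C_s$ for every red $s$. Along a blue curve, it joins the cycles of consecutive red curves and reaches the vertices at both ends. So it is connected, and we let the red tree be one of its spanning trees. The blue tree is chosen symmetrically. The pendant edges lie in both trees.
\end{proof}

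We now build a system $S_1$ that also records orders and signs. Put
\[
h=78,\qquad q=2h+1,\qquad N_{\rm blue}=q^2(12q)^2,\qquad N_{\rm red}=q^2(12N_{\rm blue})^2 .
\]
Expand $S_0$, with $N_s$ equal to $N_{\rm red}$ or $N_{\rm blue}$ according to the color of $s$. Give each branch $(s,i)$ one more leaf, and make it the base of a \emph{main arm} $m(s,i)$ with the color of $s$. Make each vertex $x(s,i;t,j)$ the root of a complete binary tree of depth two with shared edges. Its four leaves are the bases of four arms called \emph{probes}: $p^+(s,i;t,j)$ and $p^-(s,i;t,j)$ with the color of $s$, and $p^+(t,j;s,i)$ and $p^-(t,j;s,i)$ with the color of $t$. Both trees still have maximum degree three.

Let $t\ne t'$ both cross $s$ in $D$. We say that $t'$ lies \emph{on side $\eta$ of $t$ along $s$}, where $\eta=\sigma(s,t)$ if $t'$ comes after $t$ on $s$, and $\eta=-\sigma(s,t)$ otherwise. For all crossing curves $s,t$ and all indices and signs, $S_1$ has the following demands:
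\begin{enumerate}
\item[(D1)] $m(s,i)$ and $m(t,j)$;
\item[(D2)] $p^\eta(s,i;t,j)$ and $m(t,j')$, if $\eta(j'-j)>0$;
\item[(D3)] $p^\eta(s,i;t,j)$ and $p^{\eta'}(t',j';s,i')$, if $t'$ lies on side $\eta$ of $t$ along $s$ and $\eta'(i-i')>0$.
\end{enumerate}
Probes without partners are deleted. The system $S_1$ has size $O(|D|)$, and the number of partners of an arm is bounded by an absolute constant.

\begin{lemma}
\label{lem:straight}
If $D$ has a strong realization, then $S_1$ has a straight drawing.
\end{lemma}

\begin{proof}
Draw $S_0$ by Lemma~\ref{lem:start} and its expansion as above. Let the main arms run parallel to the links, past all crossing bands. At a vertex $x(s,i;t,j)$, choose affine coordinates in which the vertex is the origin and its two links follow the negative axes. Choose the unit much smaller than the distance to all other edges. Place the two children at $(2,3)$ and $(3,2)$. Place the leaves of the first at $(1,3)$ and $(2,4)$, and those of the second at $(4,2)$ and $(3,1)$. From these four leaves, draw probes going left, up, right, and down, respectively. They avoid the small tree and the two links.

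Name the leaves so that $p^+(s,i;t,j)$ runs parallel to $s$ towards the left side of $t$, and $p^-(s,i;t,j)$ towards its right side, and symmetrically for the probes parallel to $t$. This naming depends only on $\sigma(s,t)$. Each probe has a line of its own in its band, and we let it stop just after the last crossing band in its direction. Since branch numbers increase from right to left in every band, all demands are met.
\end{proof}

For the converse, fix a drawing of $S_1$ in general position. We first select main arms that form grids.

Let $s$ be a red curve. By (D1), each of its main arms crosses all main arms of the curves crossing $s$, and there are at most $6N_{\rm blue}$ of those. The signs of these crossings are determined by the set of their endpoints that lie on its left. Half-planes cut at most $u^2$ subsets from a set of $u\ge2$ points. Hence some $q^2$ main arms of $s$ have the same signs. By Observation~\ref{obs:segments}(a), all crossing main arms meet these $q^2$ arms in one and the same order, when followed from the right of these arms to their left. By the Erd\H{o}s--Szekeres theorem, we can keep $q$ of them whose indices are monotone in this order. Next do the same for every blue curve, with respect to the at most $6q$ kept main arms of the red curves crossing it.

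We ignore all other branches, and renumber the kept branches of each curve as $1,\dots,q$ in increasing order. The demands (D1)--(D3) remain valid. The \emph{positive side} of $m(s,i)$ is the side of its line into which a crossing main arm passes when we follow it from $m(s,1)$ to $m(s,q)$. By our selection, this does not depend on the crossing arm. By Observation~\ref{obs:segments}, the main arms of $s$ all meet the main arms of the crossing curves in the same order, and any two of the former bound a convex quadrilateral with any two of the latter. Let $Q_s$ be the largest of these quadrilaterals. The remaining arms cut it along chords that form a grid.

For the next two lemmas, fix crossing curves $s$ and $t$, and write $a_i=m(s,i)$ and $b_j=m(t,j)$. Let $\Gamma$ be the quadrilateral bounded by $a_1,a_q,b_1,b_q$. For even $i$ and $j$, \emph{row} $i$ is the part of $\Gamma$ strictly between $a_{i-1}$ and $a_{i+1}$, and the \emph{cell} $C(i,j)$ is the open quadrilateral bounded by $a_{i\pm1}$ and $b_{j\pm1}$. There are $h^2$ cells.

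\begin{lemma}
\label{lem:cell}
For even $i$ and $j$, the vertex $x=x(s,i;t,j)$ lies in $C=C(i,j)$.
\end{lemma}

\begin{proof}
Let $b$ be the first of $b_{j-1},b_{j+1}$ that the main arms of $s$ meet. Form a simple closed curve $\gamma_s$ from the shared path between the bases of $a_{i-1}$ and $a_{i+1}$, the parts of these two arms up to $b$, and the side of $C$ on $b$. This curve avoids $C$. Let $\Omega_s$ be the component of its complement that does not contain $C$. Define $\gamma_t$ and $\Omega_t$ symmetrically.

The arm $a_i$ meets $\gamma_s$ only where it enters $C$. Hence its base lies in $\Omega_s$, and so does the whole branch $(s,i)$. The link from this branch to $x$ can meet $\gamma_s$ only by entering $C$ through $b$. It can then leave $C$ only through the opposite side, in which case we say that it \emph{traverses} $C$. Suppose that $x\notin C$. Then either $x\in\Omega_s$ or this link traverses $C$. The same holds with $t$ in place of $s$.

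The two links cannot both traverse $C$, for they would meet both in $C$ and at $x$. So assume $x\in\Omega_s$. If the link from $(t,j)$ traversed $C$, it would cross $a_{i-1}$ and $a_{i+1}$ on the sides of $C$, and hence nowhere else. It would then avoid $\gamma_s$, although it joins a point of $C$ to $x$. Therefore $x\in\Omega_s\cap\Omega_t$.

The curves $\gamma_s$ and $\gamma_t$ have exactly one common point, a corner of $C$. The rest of $\gamma_t$ is connected and contains boundary points of $C$, so $\gamma_t$ avoids $\Omega_s$. As $\Omega_s$ is connected and meets $\Omega_t$, we get $\Omega_s\subseteq\Omega_t$. By symmetry the two regions are equal. This is impossible, since their boundaries differ.
\end{proof}

Shared edges cannot cross the boundary of a cell. So for even $i$ and $j$, the probe $p^\eta(s,i;t,j)$ starts in $C(i,j)$. By (D2) it leaves the cell, and its color allows it to do so only through $b_{j+\eta}$ or $b_{j-\eta}$. In the second case we call the probe \emph{stray}.

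\begin{lemma}
\label{lem:stray}
For each sign $\eta$, at most $4h$ of the $h^2$ probes $p^\eta(s,i;t,j)$ with even $i,j$ are stray.
\end{lemma}

\begin{proof}
By symmetry let $\eta=+$. A stray probe $f$ from $C(i,j)$ passes to the negative side of $b_{j-1}$ and stays there. The crossing with $b_{j+1}$ demanded by (D2) is therefore a point $w$ outside $\Gamma$. Before reaching $w$, the probe runs along row $i$, crosses $b_{j-1},\dots,b_1$, and leaves the convex set $\Gamma$ for good. Call $f$ \emph{high} if $w$ lies on the part of $b_{j+1}$ beyond $a_q$, and \emph{low} if it lies on the part beyond $a_1$.

Suppose that $f$ is high and that $f'$ is a stray probe from $C(i',j')$, with $i'>i$ and $j'>j$. Let $v$ be the base of $f$, and let $z$ be a point of $b_{j'+1}$ in row $i$. The segment $vz$ lies in row $i$ and crosses $b_{j+1}$ at a point $u$. Since $j+1\le j'-1$, the probe $f'$ crosses $b_{j+1}$ in row $i'$, hence between $u$ and $w$. It crosses towards the negative side, which contains $v$. Thus $f'$ enters the triangle $vuw$.

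The probe $f'$ cannot leave this triangle. It has already crossed the line $uw$, the side $vw$ has its own color, and the side $vu$ lies in row $i$, which $f'$ does not visit. So the triangle contains the point $w'$ where $f'$ later crosses $b_{j'+1}$. Both $z$ and $w'$ lie in the convex cone with apex $v$ spanned by $u$ and $w$, on opposite sides of the line $uw$. Hence the segment $zw'\subseteq b_{j'+1}$ meets $uw\subseteq b_{j+1}$. But these two arms are disjoint.

It follows that there is at most one high probe for each of the $2h-1$ values of $i-j$. Symmetrically, there is at most one low probe for each value of $i+j$.
\end{proof}

Let $c=h+1$ be the middle index, which is odd, and put $\hat s=m(s,c)$ for every curve $s$.

\begin{lemma}
\label{lem:order}
If $t'$ lies on side $\eta$ of $t$ along $s$, then the point $\hat s\cap\hat t'$ lies on the positive side of $\hat t$ if $\eta=+$, and on its negative side if $\eta=-$.
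\end{lemma}

\begin{proof}
By symmetry let $\eta=+$. Write $a_i$, $b_j$, and $b'_j$ for the main arms of $s$, $t$, and $t'$. Let $J$ be either the set of even indices below $c$ or the set of those above $c$. Choose the following independently and uniformly at random: $i^-,i,i^+$ from the lower, middle, and upper third of the even indices, an even $j>c$, and $j'\in J$. Consider the probes
\[
f=p^+(s,i;t,j),\qquad g^+=p^+(t',j';s,i^-),\qquad g^-=p^-(t',j';s,i^+).
\]
Each is uniformly distributed over $h^2/6$ probes. By Lemma~\ref{lem:stray}, the probability that one of them is stray is at most $72/h<1$. Fix a choice for which none is. By (D3), $f$ crosses both $g^+$ and $g^-$.

Let $K\subseteq Q_s$ be the closed quadrilateral bounded by $a_1,a_q,b'_{j'-1},b'_{j'+1}$. The probe $g^+$ starts in $K$ and is not stray. So it can leave $K$ only through $a_q$, after crossing $a_{i-1}$ and $a_{i+1}$ towards their positive sides. Its points outside $K$ thus lie on the positive side of both these arms. Likewise, the points of $g^-$ outside $K$ lie on the negative side of both. The probe $f$ starts on the positive side of $a_{i-1}$ and the negative side of $a_{i+1}$, and it crosses each line at most once. So it cannot contain points of both kinds. Consequently $f$ has a point $z$ in $K$.

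As $f$ is not stray, $z$ lies in the cell where $f$ starts, on $b_{j+1}$, or on the positive side of $b_{j+1}$. The chords of $Q_s$ formed by $b_1,\dots,b_q$ are disjoint and $c\le j-1$. In each case, therefore, $z$ is on the positive side of $b_c$.

The two choices of $J$ give two such points $z$ in $Q_s$, and the segment between them meets the chord formed by $b'_c$. So this chord has a point on the positive side of $b_c$. It is disjoint from the chord formed by $b_c$, so all of it lies on that side. It contains $\hat s\cap\hat t'$.
\end{proof}

\begin{theorem}
\label{thm:trees}
Let $D$ be a bipartite diagram with at most six crossings per curve. In polynomial time we can compute two trees of maximum degree three, on a common set of $O(|D|)$ vertices, with the following properties. If $D$ has a strong realization, then the trees have an SGE. In every SGE of the trees in general position, some of the edges form a weak realization of $D$, up to a reflection.
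\end{theorem}

\begin{proof}
The trees are the expansion of $S_1$ with the constant $N$ from Lemma~\ref{lem:demands}. A strong realization gives a straight drawing of $S_1$ by Lemma~\ref{lem:straight}, and hence an SGE.

Conversely, by Lemma~\ref{lem:demands} an SGE contains a drawing of $S_1$ whose arms are edges of the SGE. Consider the segments $\hat s$ in this drawing. If $s$ crosses $t,t',t''$ in this order, then by Lemma~\ref{lem:order} the points $\hat s\cap\hat t$ and $\hat s\cap\hat t''$ lie on opposite sides of $\hat t'$. So we can redirect $\hat s$ in such a way that its crossings come in the prescribed order. By the same lemma, $\hat s$ then crosses each $\hat t$ towards the positive side exactly when $\sigma(s,t)=+1$. If $s$ has only one crossing, we choose its direction to make this true.

Let $\epsilon(t)=+1$ if the positive side of $\hat t$ is its left side in the new direction, and $\epsilon(t)=-1$ otherwise. Then $\sigma(\hat s,\hat t)=\epsilon(t)\sigma(s,t)$. Signs are antisymmetric, so $\epsilon(s)=\epsilon(t)$ whenever $s$ and $t$ cross. As $D$ is connected, $\epsilon$ is constant. Thus the segments $\hat s$, or their mirror images, form a weak realization.
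\end{proof}

\subsection{Reduction to three paths}

We first encode a bipartite diagram by three \emph{linear forests}, that is, disjoint unions of paths. We then complete the forests to spanning paths. The \emph{label} of an edge is the set of forests containing it, a subset of $\{1,2,3\}$. We identify red with $1$ and blue with $2$. Edges with labels $12$, $13$, and $23$ can never cross each other, which lets us build a rigid frame.

Let $D$ be a bipartite diagram. Replace each node of its planarization by a small disk, and each edge by a thin ribbon joining two disks. The boundaries of the disks and ribbons form a cubic plane graph. Its edges are the \emph{doors} between a disk and a ribbon, the \emph{sides} of the ribbons, and the remaining \emph{arcs} of the disks. In each face of the planarization, the sides and arcs form a cycle. Draw a parallel cycle next to it inside the face. Join the new cycle by a spoke to the middle of each side, and to the middle of each arc that belongs to the disk of an endpoint. Arcs at crossings receive no spokes. The resulting connected cubic plane graph $F$ is the \emph{frame}.

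Each new cycle has at least three spokes. A face between two consecutive spokes borders two other such faces, the face enclosed by the new cycle, one disk, and either one ribbon or two different ribbons. It borders each of them along one edge. A disk and a ribbon share at most one door. Hence the dual of $F$ is a simple triangulation, and $F$ is $3$-connected.

The \emph{tunnel} of a curve $s$ is the union of the disks and ribbons along $s$. It is a chain of faces separated by doors, and it is bounded by a cycle $Z_s$ of $F$. Cycles of the same color are disjoint. If $s$ and $t$ cross, the common edges of $Z_s$ and $Z_t$ are the four arcs at their crossing.

In a strong realization of $D$, we can draw $F$ close to the segments, with straight doors and a bounded number of bends per edge. Subdivide every edge of $F$ into a sufficiently large constant number of \emph{pieces}. Shorten each curve $s$ so that it joins subdivision vertices in the middle of its first and last doors, and let it cross a middle piece of each of its other doors. The curve $s$ becomes an edge whose label is just its color.

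Call one of the labels $12,13,23$ \emph{allowed} on an edge of $F$ if it contains the color of every $s$ whose cycle $Z_s$ uses that edge. Give all pieces allowed labels so that the following hold.
\begin{enumerate}
\item The three pieces at a vertex of $F$ have different labels. This is possible because at most one cycle $Z_s$ of each color passes through the vertex, and if two do, they share exactly one edge there.
\item The pieces that cross or are incident to a curve $s$ have the label that omits the color of $s$. This label is allowed, since the doors along $s$ lie on no cycle of its color.
\item Every edge of $F$ carries each of its allowed labels on some piece.
\end{enumerate}
Finally, for each $s$, take one piece on a side of one of its ribbons that is not needed for these conditions. Change its label to the one that omits the color of $s$, and call it the \emph{gap} of $Z_s$.

Each of the three graphs now has maximum degree two. Each curve is a component of its graph. Graph $3$ contains no complete edge of $F$, and graphs $1$ and $2$ contain complete edges of $F$ only on the cycles $Z_s$ of their own color. These cycles are disjoint and broken by their gaps. So we have three linear forests.

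\begin{lemma}
\label{lem:forests}
If $D$ has a strong realization, then the three forests have an SGE whose planarization is that of the drawing just described. In every SGE of the forests in general position, the edges representing the curves form a weak realization of $D$, up to a reflection.
\end{lemma}

\begin{proof}
For the first statement, place subdivision vertices at all bends. The only crossings are between curves and pieces of doors, and their labels are disjoint.

In any SGE the subdivided frame is plane, because any two of its labels intersect. By Whitney's theorem, after a possible reflection it is embedded on the sphere as intended. The segment representing $s$ can meet $Z_s$ only in the gap, and so at most once. Both its endpoints are inside the tunnel, so it does not meet $Z_s$ at all. It therefore runs inside the tunnel from the first door to the last.

For each disk at a crossing of $s$, take the first point where the segment reaches the exit door, and the last earlier point on the entry door. The part between these points traverses the disk, and these parts appear in the prescribed order. If $s$ and $t$ cross in $D$, their parts in the common disk join alternating doors. So they cross there, with the prescribed sign.
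\end{proof}

\begin{lemma}
\label{lem:complete}
Let linear forests on a common vertex set be given, together with a topological drawing in which each forest is plane and whose planarization $P$ is connected. In polynomial time we can extend them to spanning paths on a common set of $O(|E(P)|)$ vertices, so that every SGE of the forests with planarization $P$, including its rotation system, extends to an SGE of the paths.
\end{lemma}

\begin{proof}
We describe the construction in an SGE, but the graphs depend only on $P$. Around each node of $P$, draw circles of radii $\rho$ and $3\rho$, for a tiny $\rho$. In each angle between consecutive edges of $P$, take four equally spaced rays, the first and last of which make a fixed tiny angle with the two edges. Put \emph{inner} vertices $y_1,\dots,y_4$ and \emph{outer} vertices $z_1,\dots,z_4$ where the rays meet the two circles. Consecutive rays are less than $2\pi/3$ apart, so the path $z_1z_2z_3z_4$ avoids the inner circle. These new vertices are the same for all forests.

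Fix one forest. Its edges form a forest in $P$, which we extend to a spanning tree $T$ of $P$. Walking around $T$, we pass every angle exactly once. This gives a simple polygon through all outer vertices that avoids $T$.

Next, direct each component $H$ of the forest that has an edge, and close it to a cycle by returning along its left side through inner vertices. At each interior node of $H$ in $P$, the return path visits all angles to the left of $H$. At each end, it visits the one angle immediately to the left of the last edge. Close each isolated vertex to a cycle using one of its angles. In every visited angle, the cycle contains the path $y_1y_2y_3y_4$. Different components pass through different nodes of $P$, and the return paths are closer to $T$ than the outer polygon is. So all these polygons are simple and pairwise disjoint.

Merge each cycle with the outer polygon in one of its angles, by replacing $y_2y_3$ and $z_2z_3$ with $y_2z_2$ and $y_3z_3$. In each unvisited angle, replace $z_1z_2z_3z_4$ with $z_1y_1y_2z_2z_3y_3y_4z_4$. The result is a simple polygon through all vertices that contains the forest. Delete one of its new edges.
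\end{proof}

An SGE of the paths restricts to an SGE of the forests. The last two lemmas thus give the following.

\begin{theorem}
\label{thm:paths}
Theorem~\ref{thm:trees} also holds with three spanning paths in place of the two trees.
\end{theorem}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
Fix $k\ge2$ and $\Delta\ge2$ with $(k,\Delta)\ne(2,2)$. Then $k$-SGE is $\ER$-complete for trees of maximum degree at most $\Delta$. In particular, it is $\ER$-complete for two trees of maximum degree three and for three paths.
\end{theorem}

\begin{proof}
Membership in $\ER$ is shown in~\cite{estrella}. Let $D$ be a diagram as in Lemma~\ref{lem:mnev}, and let $D'$ be the bipartite diagram of Lemma~\ref{lem:bipartite}. Apply Theorem~\ref{thm:trees} to $D'$ if $\Delta\ge3$, and Theorem~\ref{thm:paths} otherwise. Repeat one of the trees until there are $k$. A strong realization of $D$ gives an SGE, and an SGE gives a weak realization of $D$. Since every two curves of $D$ cross, the two kinds of realization coincide.
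\end{proof}

\section{Trees and paths requiring doubly exponential grids}
\label{sec:grid}

Our reductions are linear in the number of crossings, but $m$ pseudolines have $\binom m2$ crossings. Using the examples of Goodman, Pollack, and Sturmfels~\cite{gps} directly would give only $2^{2^{\Omega(\sqrt n)}}$. We therefore carry out their idea of repeated squaring in a diagram with linearly many crossings.

The \emph{spread} of four collinear points $a,b,c,d$, in this order, is
\[
\log\frac{|ac|\,|bd|}{|ab|\,|cd|}.
\]
This is the length of the \emph{inner} interval $[b,c]$ in the Hilbert metric of the \emph{outer} interval $(a,d)$. It is invariant under projective maps that preserve betweenness, and additive in the inner interval. It increases when the inner interval grows or the outer interval shrinks.

A \emph{fan} from a segment $X$ to a segment $Y$ consists of four segments $\alpha,\beta,\gamma,\delta$. They cross $X$ in points $a,b,c,d$ and $Y$ in points $a',b',c',d'$, and each quadruple lies in this order on its line. We require that $aa'$ and $dd'$ cross at a point $o$, that $bb'$ crosses $oa'$, and that $cc'$ crosses $od'$. These are conditions on orders of crossings, so they persist in weak realizations.

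A fan has larger spread on $Y$ than on $X$. Indeed, projection from $o$ maps $ad$ onto $a'd'$, and sends $b,c$ to points $b^*,c^*$. Since $bb'$ crosses $oa'$, the point $b'$ lies on the same side of the line $bo$ as $a'$. So $b'$ lies between $a'$ and $b^*$. Similarly, $c'$ lies between $c^*$ and $d'$.

\begin{lemma}
\label{lem:squaring}
For every $m\ge1$ there is a strongly realizable diagram $D_m$ with $O(m)$ crossings such that, in every weak realization, four of the crossings on one segment have spread greater than $2^{m-1}\log2$.
\end{lemma}

\begin{proof}
We construct a family of segments and let $D_m$ be its diagram. All conditions that we impose on orders of crossings are strict. At the end we prolong the segments slightly and perturb them into general position. Let $X_r=\{r\}\times[0,1]$ for $0\le r\le m$.

We start with a one-sided version of the classical construction of a harmonic quadruple. In the positive quadrant, take the lines $x=0$, $x=1$, $y=0$, $y=1$ and the segments
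\[
E_1=[(0.1,0),(1,0.9)],\qquad E_2=[(0.9,0),(0,0.9)],\qquad E_3=[(9,1),(0,0.2)].
\]
Map the quadrant projectively onto a triangle to the left of $X_0$, so that the $y$-axis becomes $X_0$. Let $a,b,c,d$ be the points where $X_0$ meets the images of $y=0$, $E_3$, $y=1$, and $x=1$.

In any weak realization, we can map the corresponding triangle back onto the quadrant, so that the first four lines have their original equations. Then $E_1$ joins the bottom and right sides of the unit square, and $E_2$ joins its bottom and left sides. Their crossing satisfies $y<x$ and $y<1-x$, so its height is less than $1/2$. The segment $E_3$ starts at height $1$, meets $E_1$ below this crossing, and only then reaches $b$. Hence $b$ has height less than $1/2$. As $a,c,d$ have heights $0,1,\infty$, the spread of $a,b,c,d$ exceeds $\log2$.

We now double the spread from each $X_r$ to the next. On segments joining the lines $y=0$ and $y=1$, use the coordinate $\tau=\log(y/(1-y))$. Let two such segments be the legs of a trapezoid with bottom width $u$ and top width $v$. Projection from the intersection of the diagonals exchanges the heights $0$ and $1$ and fixes the height $u/(u+v)$. It therefore acts as $\tau\mapsto-\tau+2\log(u/v)$. For $0<u<1$, let $Y$ join $(r+u,0)$ to $(r+1/2,1)$. The two projections from $X_r$ to $Y$ and from $Y$ to $X_{r+1}$ compose to
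\[
\tau\mapsto\tau+2\log\frac{1-u}{u},
\]
and every translation arises in this way.

Choose $\lambda$ so that $|\tau|<\lambda$ at $b$ and $c$, and let $I_r\subset X_r$ be the interval $|\tau|\le4^r\lambda$. For each $r<m$, take the two segments $Y$ that give the translations by $\pm2\cdot4^r\lambda$. They carry $I_r$ to two disjoint intervals in the interior of $I_{r+1}$.

We have $4m$ projections, arranged from left to right in $2m$ layers, and we turn each into a fan. In layer $l$, let $\alpha$ and $\delta$ be the diagonals between the heights $l\epsilon$ and $1-l\epsilon$, for a tiny $\epsilon$. Let $\beta$ and $\gamma$ start at the ends of $I_r$ if the fan leaves $X_r$. If it leaves a segment $Y$, let them start just outside the inner interval of the arriving fan. Let them end just outside the exact projection, from $\alpha\cap\delta$, of the interval between their starting points. If all these changes are small enough, we obtain fans with the following property. On every segment, the outer interval of a leaving fan lies strictly inside that of each arriving fan, and its inner interval strictly contains theirs. On $X_0$, the quadruple $a,b,c,d$ plays the role of an arriving fan. The inner intervals of the two fans arriving at $X_{r+1}$ are disjoint.

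The union of the segments is connected, and each segment meets $O(1)$ others. In any weak realization, spread increases along each fan and does not drop at a segment $Y$. The spread of a fan leaving $X_{r+1}$ is at least the sum of the spreads of the two arriving fans. By induction, the fans leaving $X_r$ have spread greater than $2^r\log2$ on $X_r$.
\end{proof}

\begin{theorem}
\label{thm:grid}
For infinitely many $n$, there are two trees of maximum degree three on $n$ vertices that have an SGE, but have none on an integer grid of side less than $2^{2^{\Omega(n)}}$. The same holds for three paths.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:bipartite} to $D_m$, and then Theorem~\ref{thm:trees} or~\ref{thm:paths} to $D_m'$. The resulting graphs have $n=\Theta(m)$ vertices and admit an SGE.

Consider an SGE on a $W\times W$ grid. Every vertex has distance at least $1/(2W)$ from every edge not incident to it. Scale the drawing by a suitable integer factor $(nW)^{O(1)}$. Then move the vertices one by one, by at most $n^2$ in each coordinate, to grid points off the lines spanned by earlier vertices. This gives an SGE in general position with coordinates bounded by $(nW)^{O(1)}$.

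Some of its edges form a weak realization of $D_m'$, up to a reflection. The proof of Lemma~\ref{lem:bipartite} turns this into a weak realization of $D_m$. Each of its lines is parallel to an edge and passes through the midpoint of two crossings of edges. So each line has an equation with integer coefficients bounded by $(nW)^{O(1)}$. The cross-ratio of four distinct crossings on such a line is then also at most $(nW)^{O(1)}$. Lemma~\ref{lem:squaring} gives $(nW)^{O(1)}>2^{2^{m-1}}$, and hence $W\ge2^{2^{\Omega(n)}}$.
\end{proof}

By repeating a tree, the theorem extends to all pairs $(k,\Delta)$ in Theorem~\ref{thm:main}. The bound cannot be improved. Every order type of $n$ points in general position can be realized with integer coordinates bounded by $2^{2^{O(n)}}$~\cite{gps}. As observed in~\cite{ck}, a grid of this size therefore suffices for any graphs that have an SGE.

\section{Concluding remarks}

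We have determined the complexity of embedding $k$ trees of maximum degree $\Delta$ simultaneously, for all $k$ and $\Delta$, together with the worst-case grid size in all hard cases. The reduction to two trees has linear size, although Ramsey's theorem makes the constant very large.

Two restrictions are not covered. Our two-tree construction needs vertices of degree three in both trees, so it does not settle the complexity for a tree and a path. Both constructions also rely on shared edges. They do not answer the question in~\cite{compendium} of whether the problem is $\ER$-hard for edge-disjoint trees.

\end{document}
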